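\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\dsyl}{\mathsf{d}_{syl}}
\newcommand{\gate}{\mathfrak{g}}
\newcommand{\Dom}{\mathfrak{S}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}

\title[Graph products and normal forms]{A short proof that graph products are relatively hierarchically hyperbolic}
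\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berlyne and Russell proved that graph products of finitely generated groups are hierarchically hyperbolic relative to their vertex groups. We give a short proof of this theorem whose only input is the normal form theorem for graph products. The hyperplane arguments of the original proof are all replaced by one lemma about reduced words. The same proof shows that the syllable metric on any graph product is hierarchically hyperbolic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hierarchical hyperbolicity was introduced by Behrstock, Hagen, and Sisto \cite{BHS1,BHS2}, who extracted it from the work of Masur and Minsky on mapping class groups \cite{MM} and showed that right-angled Artin groups also possess it. It describes a space through its projections to a family of hyperbolic spaces, indexed by \emph{domains}. Two domains may be nested, orthogonal, or transverse, and a list of axioms governs the projections in each case. In the \emph{relative} version of the theory, the spaces attached to nesting-minimal domains need not be hyperbolic.

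Graph products are a natural source of relative examples. Let $\Gamma$ be a finite simplicial graph with a group $G_v$ at each vertex $v$. The \emph{graph product} $G_\Gamma$ is obtained from the free product of the $G_v$ by making $G_v$ and $G_w$ commute whenever $v$ and $w$ are adjacent. The purpose of this paper is to give a short and elementary proof of the following theorem.

\begin{ithm}[Berlyne--Russell {\cite[Theorem A]{BR}}]\label{thm:A}
Every graph product $G_\Gamma$ of finitely generated groups over a finite simplicial graph $\Gamma$ is a hierarchically hyperbolic group relative to its vertex groups.
\end{ithm}

We work with arbitrary generating sets of the vertex groups. Letting each vertex group be its own generating set gives the \emph{syllable metric}, so a second result of Berlyne and Russell comes from the same argument.

\begin{icor}[{\cite[Corollary B]{BR}}]\label{cor:B}
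For arbitrary vertex groups, the syllable metric makes $G_\Gamma$ a hierarchically hyperbolic space.
\end{icor}

The hierarchy structure we use is the one found in \cite{BR}, which is modelled on that of right-angled Artin groups in \cite{BHS1}. What is new is the verification of the axioms. The original verification rests on the geometry of hyperplanes in quasi-median graphs, developed by Genevois \cite{GenThesis} and Genevois and Martin \cite{GM}. It uses separate hyperplane arguments for the Lipschitz property, the boundedness of relative projections, hyperbolicity, uniqueness, bounded geodesic image, and consistency.

We use no hyperplanes. For $\Lambda\subseteq\Gamma$, let $G_\Lambda$ be the subgroup generated by the vertex groups of $\Lambda$. Let $a$ and $b$ be the points of a coset $gG_\Lambda$ nearest to $x$ and $y$ in the syllable metric. Our main tool, the \emph{sliding lemma} (Lemma \ref{lem:slide}), says that
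\begin{quote}
some geodesic from $x$ to $y$ passes through $al$ and then $bl$, where $l$ is supported on the link of the support of $a^{-1}b$.
\end{quote}
This takes a few lines to prove from the normal form theorem. It has three immediate consequences for the projections (Proposition \ref{prop:three}), and every axiom follows quickly from these and the basic properties of nearest points. If $\Gamma$ has $n$ vertices, we obtain the hierarchy constant $\max\{8,n\}$ and the uniqueness function $r^n$, in place of $\max\{18,n\}$ and $(2^nr+2)^n$ in \cite{BR}. Since the structure is unchanged, the applications in \cite{BR}, such as the combination theorem for graph products of hierarchically hyperbolic groups, can be based on the present proof. We do not repeat those deductions.

Several ingredients come from earlier work. The facts about gates in Section \ref{sec:gp} are standard \cite{GenThesis,GM}, and we include their proofs. The sliding lemma sharpens \cite[Proposition 3.11]{BR}, which says that the syllables of $a^{-1}b$ occur in $x^{-1}y$. A related rearrangement of syllables appears in the proof of \cite[Lemma 3.22]{BR}, and the counterpart for hyperplanes is \cite[Proposition 2.33]{GenThesis}. We prove hyperbolicity by finding bottlenecks, as Hagen \cite{Hagen} and Valiunas \cite{Val} do for contact graphs. The choice of containers and realisation points, the induction for uniqueness, and the count for large links follow the outline of \cite{BR}.

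There are also other routes to neighbouring results. Berlai and Robbio \cite{BerRob} treat graph products of hierarchically hyperbolic groups, under extra hypotheses, through a combination theorem. Park \cite{Park} extends factor systems to quasi-median graphs by generalising the combinatorial criterion of \cite{BHMS}. Cashen, Chu, and Tao \cite{CCT} use gates onto parabolic subcomplexes to build relative structures on Coxeter groups. None of this machinery is needed here.

\vspace{3mm}
\noindent\textbf{Outline of the paper.} Section \ref{sec:background} covers normal forms, gates, and the definition of a relatively hierarchically hyperbolic group. Section \ref{sec:proto} proves the sliding lemma and sets up the domains, projections, and relations. Section \ref{sec:axioms} checks the remaining axioms and deduces Theorem \ref{thm:A} and Corollary \ref{cor:B}.

\section{Background}\label{sec:background}

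\subsection{Graph products}\label{sec:gp}

Throughout, $\Gamma$ has $n\geq1$ vertices and $G=G_\Gamma$. Fix a generating set $S_v$ of each $G_v$, not necessarily finite, and let $\dist$ be the word metric on $G$ for $\bigcup_v S_v$. We identify induced subgraphs of $\Gamma$ with their vertex sets. The \emph{link} $\lk\Lambda$ of $\Lambda\subseteq\Gamma$ is the set of vertices adjacent to every vertex of $\Lambda$. It is disjoint from $\Lambda$, and the \emph{star} is $\st\Lambda=\Lambda\cup\lk\Lambda$. In particular $\lk\emptyset=\Gamma$, while $G_\emptyset=\{e\}$. A \emph{coset} always means a set of the form $gG_\Lambda$.

A \emph{syllable of type $v$} is a non-trivial element of $G_v$, and a \emph{word} is a finite sequence of syllables. Two syllables $s_i,s_j$ of a word, with $i<j$, are \emph{mergeable} if they have the same type $v$ and every syllable between them has type adjacent to $v$. To \emph{merge} them, delete $s_j$ and replace $s_i$ by $s_is_j$, deleting this too if it is trivial. The result is a shorter word for the same element. A word with no mergeable pair is \emph{reduced}. The following is the only outside result on which our proof depends.

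\begin{thm}[Normal form; {\cite[Theorem 3.9]{Green}}]\label{thm:normal}
Two reduced words for the same element of $G$ differ by a sequence of exchanges of consecutive syllables of adjacent types.
\end{thm}

Every word can be reduced by merging, so the reduced words for $g$ are exactly the shortest ones. The \emph{syllable distance} $\dsyl(x,y)$ is the length of a reduced word for $x^{-1}y$. The \emph{support} $\supp(g)$ is the set of types in a reduced word for $g$. Merging creates no new types, so $g\in G_\Lambda$ if and only if $\supp(g)\subseteq\Lambda$. In particular, $G_{\st\Lambda}=G_\Lambda\times G_{\lk\Lambda}$. Merging also does not increase the sum of the lengths of the syllables, each measured in its own $S_v$. Hence $\dist(e,g)$ equals this sum for any reduced word for $g$. We say that $g$ \emph{starts with} $v$ if some reduced word for $g$ begins with a syllable of type $v$.

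\begin{defn}[Aligned points]
A sequence $x_0,\dots,x_m$ in $G$ is \emph{aligned} if $\dsyl(x_0,x_m)=\sum_i\dsyl(x_{i-1},x_i)$. Equivalently, concatenating reduced words for the elements $x_{i-1}^{-1}x_i$ gives a reduced word.
\end{defn}

Subsequences of an aligned sequence are aligned, by the triangle inequality. By the preceding paragraph, an aligned sequence satisfies
\begin{equation}\label{eq:aligned}
\supp(x_{i-1}^{-1}x_i)\subseteq\supp(x_0^{-1}x_m)
\quad\text{and}\quad
\dist(x_{i-1},x_i)\leq\dist(x_0,x_m)
\end{equation}
for each $i$. Thus cosets are \emph{convex}: a coset containing $x_0$ and $x_m$ contains every $x_i$.

\begin{lem}[Gates]\label{lem:gate}
Let $A$ be a coset of $G_\Lambda$ and let $x\in G$. There is a unique point $\gate_A(x)\in A$ that is $\dsyl$--nearest to $x$, called the \emph{gate} of $x$ on $A$. It is the only $a\in A$ for which $a^{-1}x$ starts with no vertex of $\Lambda$. For every $b\in A$, the sequence $x,\gate_A(x),b$ is aligned.
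\end{lem}

\begin{proof}
If $a\in A$ is nearest to $x$, then $a^{-1}x$ starts with no vertex of $\Lambda$. Conversely, suppose $a\in A$ has the latter property, and let $b\in A$. Concatenate reduced words for $b^{-1}a\in G_\Lambda$ and $a^{-1}x$. A mergeable pair would have one syllable in each word, so $a^{-1}x$ would start with a vertex of $\Lambda$. Hence $b,a,x$ is aligned, which also shows that $a$ is the unique nearest point.
\end{proof}

\begin{lem}[Properties of gates]\label{lem:props}
Let $A$ be a coset of $G_\Lambda$ and let $x\in G$.
\begin{enumerate}
\item\label{g:nest} If $B\supseteq A$ is a coset, then $\gate_A(\gate_B(x))=\gate_A(x)$.
\item\label{g:const} If $x,z,\gate_A(x)$ is aligned, then $\gate_A(z)=\gate_A(x)$.
\item\label{g:par} If $l\in G_{\lk\Lambda}$, then $Al$ is a coset of $G_\Lambda$ and $\gate_{Al}(x)=\gate_A(x)\,l$.
\item\label{g:helly} Finitely many pairwise intersecting cosets have a common point.
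\end{enumerate}
\end{lem}

\begin{proof}
(\ref{g:nest}) On $A$, the functions $\dsyl(x,\cdot)$ and $\dsyl(\gate_B(x),\cdot)$ differ by a constant.

(\ref{g:const}) A point of $A$ nearer than $\gate_A(x)$ to $z$ would also be nearer to $x$.

(\ref{g:par}) Write $A=gG_\Lambda$, so that $Al=glG_\Lambda$. Both cosets lie in $gG_{\st\Lambda}$, so by (\ref{g:nest}) we may assume $x=g\lambda l'$ with $\lambda\in G_\Lambda$ and $l'\in G_{\lk\Lambda}$. By Lemma \ref{lem:gate}, the two gates are then $g\lambda$ and $g\lambda l$.

(\ref{g:helly}) Call the cosets $A_1,\dots,A_m$. By induction there is $y\in A_1\cap\dots\cap A_{m-1}$. For $i<m$ and $b\in A_i\cap A_m$, the sequence $y,\gate_{A_m}(y),b$ is aligned, so $\gate_{A_m}(y)\in A_i$ by convexity.
\end{proof}

\subsection{Relatively hierarchically hyperbolic groups}

We state the definition from \cite{BHS2} in the three-step formulation of \cite[Section 2.2]{BR}.

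\begin{defn}[Proto-hierarchy structure]\label{def:proto}
An \emph{$E$--proto-hierarchy structure} on a quasi-geodesic space $(\mathcal X,\dist)$ consists of a set $\Dom$ of \emph{domains}, a geodesic space $(C(U),\dist_U)$ for each $U\in\Dom$, and the following data.
\begin{enumerate}
\item \textbf{(Projections.)} Maps $\pi_U\colon\mathcal X\to C(U)$ that are $(E,E)$--coarsely Lipschitz and have $E$--dense image. Inside $\dist_U$, we abbreviate $\pi_U(x)$ to $x$.
\item \textbf{(Nesting.)} A partial order $\nest$ on $\Dom$ with a unique maximal element. We write $U\pnest V$ if $U\nest V$ and $U\neq V$.
\item \textbf{(Orthogonality.)} A symmetric relation $\perp$ that holds for no $\nest$--comparable pair, such that $U\nest V$ and $V\perp W$ imply $U\perp W$. Domains that are neither comparable nor orthogonal are \emph{transverse}, written $U\trans V$.
\item \textbf{(Relative projections.)} A non-empty set $\rho^V_U\subseteq C(U)$ of diameter at most $E$ whenever $V\pnest U$ or $V\trans U$.
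\end{enumerate}
\end{defn}

\begin{defn}[Relatively hierarchically hyperbolic space]\label{def:hhs}
Such a structure is a \emph{relative $E$--HHS structure} if the following hold for all domains $U,V,W$ and all $x,y\in\mathcal X$.
\begin{enumerate}
\item \textbf{(Hyperbolicity.)} Unless $W$ is $\nest$--minimal, $C(W)$ is $E$--hyperbolic.
\item \textbf{(Finite complexity.)} Every $\nest$--chain has at most $E$ elements.
\item \textbf{(Containers.)} If $U\nest W$ and some domain nested in $W$ is orthogonal to $U$, then all such domains are nested in a single $Q\pnest W$.
\item \textbf{(Uniqueness.)} There is a function $\theta$, independent of $x$ and $y$, such that for all $r\geq0$, if $\dist(x,y)\geq\theta(r)$ then $\dist_Q(x,y)\geq r$ for some domain $Q$.
\item \textbf{(Bounded geodesic image.)} If $V\pnest W$ and $\dist_V(x,y)\geq E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ comes within $E$ of $\rho^V_W$.
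\item \textbf{(Large links.)} There are $V_1,\dots,V_m\pnest W$, with $m\leq E\dist_W(x,y)+E$, such that every $Q\pnest W$ with $\dist_Q(x,y)>E$ is nested in some $V_i$.
\item \textbf{(Consistency.)} If $U\trans V$, then $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\leq E$. If $U\nest V$, and either $V\pnest W$, or $V\trans W$ and $U\not\perp W$, then $\dist_W(\rho^U_W,\rho^V_W)\leq E$.
\item \textbf{(Partial realisation.)} Given pairwise orthogonal $V_1,\dots,V_m$ and $p_i\in C(V_i)$, there is $z\in\mathcal X$ such that, for all $i$, we have $\dist_{V_i}(z,p_i)\leq E$, and $\dist_Q(z,\rho^{V_i}_Q)\leq E$ whenever $V_i\pnest Q$ or $V_i\trans Q$.
\end{enumerate}
If every $C(W)$ is $E$--hyperbolic, then $\mathcal X$ is a \emph{hierarchically hyperbolic space} (HHS).
\end{defn}

\begin{defn}[Relatively hierarchically hyperbolic group]\label{def:hhg}
A relative HHS structure on a group with a word metric is \emph{equivariant} if the group acts on $\Dom$ with finitely many orbits, preserving $\nest$, $\perp$, and $\trans$, and there are isometries $g_U\colon C(U)\to C(gU)$ with
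\[(gh)_U=g_{hU}\circ h_U,\qquad g_U(\pi_U(x))=\pi_{gU}(gx),\qquad g_U(\rho^V_U)=\rho^{gV}_{gU}.\]
If the generating set is finite, the group is then a \emph{relatively hierarchically hyperbolic group} (relative HHG). For a graph product, the structure is \emph{relative to the vertex groups} if the spaces of the $\nest$--minimal domains are Cayley graphs of vertex groups.
\end{defn}

The usual definitions also allow projections to take bounded sets as values, and allow a bounded error in the last two equations. We need neither relaxation.

\section{The proto-hierarchy structure}\label{sec:proto}

\subsection{The sliding lemma}

The path from $x$ to $y$ through their gates on a coset need not be a geodesic. It becomes one when its middle segment is slid sideways as far as possible towards $x$.

\begin{lem}[Sliding]\label{lem:slide}
Let $A$ be a coset and $x,y\in G$. Put $a=\gate_A(x)$, $b=\gate_A(y)$, and $\Theta=\supp(a^{-1}b)$. Then there is $l\in G_{\lk\Theta}$ such that $x,\,al,\,bl,\,y$ is aligned. Moreover, $(al)^{-1}(bl)=a^{-1}b$.
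\end{lem}

\begin{proof}
Let $al$ be the gate of $x$ on $aG_{\lk\Theta}$. The last claim holds because $l$ commutes with $G_\Theta$. The coset $aG_\Theta\subseteq A$ contains $a$ and $b$, so these are also the gates of $x$ and $y$ on $aG_\Theta$. By Lemma \ref{lem:props}(\ref{g:par}), the gates of $x$ and $y$ on $alG_\Theta$ are $al$ and $bl$.

Let $w_1,w_2,w_3$ be reduced words for $x^{-1}al$, $a^{-1}b$, and $(bl)^{-1}y$. By Lemma \ref{lem:gate}, both $w_1w_2$ and $w_2w_3$ are reduced. So a mergeable pair in $w_1w_2w_3$, say of type $v$, has one syllable in $w_1$ and the other in $w_3$. All of $w_2$ lies between them, so $v\in\lk\Theta$. The syllable in $w_1$ can be moved to the end of $w_1$, so $(al)^{-1}x$ starts with $v$. By Lemma \ref{lem:gate}, this contradicts the choice of $l$. Hence $w_1w_2w_3$ is reduced.
\end{proof}

\subsection{Domains, spaces, and projections}

\begin{defn}[Domains and sheets]
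A \emph{domain} is a pair $U=(\Lambda_U,P_U)$, where $\emptyset\neq\Lambda_U\subseteq\Gamma$ and $P_U$ is a coset of $G_{\st\Lambda_U}$. We write $[g\Lambda]$ for the domain $(\Lambda,gG_{\st\Lambda})$, and $\Dom$ for the set of all domains. The \emph{sheets} of $U$ are the cosets $kG_{\Lambda_U}$ with $k\in P_U$.
\end{defn}

If $A$ is one sheet of $U$, then the sheets of $U$ are exactly the sets $Al$ with $l\in G_{\lk\Lambda_U}$. They form what is called a parallelism class in \cite{BR}.

\begin{defn}[Spaces and projections]
Let $U$ be a domain and $\Lambda=\Lambda_U$. Define a generating set of $G_\Lambda$ by
\[T_\Lambda=S_v\ \text{ if }\Lambda=\{v\},\qquad T_\Lambda=\bigcup_{\Omega\subsetneq\Lambda}G_\Omega\ \text{ if }|\Lambda|\geq2.\]
The vertices of the graph $C(U)$ are the cosets $kG_{\lk\Lambda}$ with $k\in P_U$, and $kG_{\lk\Lambda}$ is joined to $ktG_{\lk\Lambda}$ for each $t\in T_\Lambda\smallsetminus\{e\}$. The projection to $C(U)$ is
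\[\pi_U(x)=\gate_A(x)\,G_{\lk\Lambda},\]
where $A$ is any sheet of $U$. By Lemma \ref{lem:props}(\ref{g:par}), the choice of $A$ does not matter.
\end{defn}

Since $G_{\st\Lambda}=G_\Lambda\times G_{\lk\Lambda}$, the graph $C(U)$ is a copy of the Cayley graph of $(G_\Lambda,T_\Lambda)$, and $\pi_U$ maps each sheet $A$ bijectively onto its vertices. We use this bijection to regard edge paths in $C(U)$ as sequences in $A$. The distance $\dist_U(x,y)$ is the $T_\Lambda$--length of $\gate_A(x)^{-1}\gate_A(y)$. In particular,
\begin{equation}\label{eq:small}
\supp\bigl(\gate_A(x)^{-1}\gate_A(y)\bigr)\neq\Lambda_U\quad\Longrightarrow\quad\dist_U(x,y)\leq1,
\end{equation}
and the converse holds when $|\Lambda_U|\geq2$.

The next proposition records all that we need from the sliding lemma.

\begin{prop}[Behaviour of projections]\label{prop:three}
Let $U$ be a domain and $x,y\in G$.
\begin{enumerate}
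\item\label{p:lip} $\dist_U(x,y)\leq\dist(x,y)$.
\item\label{p:big} If $\dist_U(x,y)\geq2$, then $\Lambda_U\subseteq\supp(x^{-1}y)$, and $x,z,y$ is aligned for some $z\in P_U$. In particular, $P_U$ meets every coset containing $x$ and $y$.
\item\label{p:edge} Suppose $|\Lambda_U|\geq2$, and $x,y$ lie in a sheet $B$ of $U$ with $\dist_U(x,y)=1$. If $A\subseteq B$ is a coset and $\gate_A(x)\neq\gate_A(y)$, then $\dist_U(x,\gate_A(x))\leq2$.
\end{enumerate}
\end{prop}

\begin{proof}
In (\ref{p:lip}) and (\ref{p:big}), let $A$ be a sheet of $U$. In all three parts, take $a,b,\Theta,l$ from Lemma \ref{lem:slide}, and apply \eqref{eq:aligned} to the aligned sequence $x,al,bl,y$.

(\ref{p:lip}) As $T_{\Lambda_U}$ contains $S_v$ for each $v\in\Lambda_U$, we have $\dist_U(x,y)\leq\dist(a,b)=\dist(al,bl)\leq\dist(x,y)$.

(\ref{p:big}) By \eqref{eq:small}, $\Lambda_U=\Theta\subseteq\supp(x^{-1}y)$. Hence $z=al$ lies in $P_U$. The last claim is convexity.

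(\ref{p:edge}) By convexity, $al\in B$. We have $\supp(x^{-1}al)\subseteq\supp(x^{-1}y)\subsetneq\Lambda_U$, so $\dist_U(x,al)\leq1$. The support of $l$ misses the non-empty set $\Theta\subseteq\Lambda_U$, so $\dist_U(al,a)\leq1$.
\end{proof}

\subsection{The relations}

\begin{defn}[Relations and relative projections]
For domains $U$ and $V$, define
\begin{align*}
U\nest V&\iff P_U\cap P_V\neq\emptyset\ \text{ and }\ \Lambda_U\subseteq\Lambda_V,\\
U\perp V&\iff P_U\cap P_V\neq\emptyset\ \text{ and }\ \Lambda_U\subseteq\lk\Lambda_V.
\end{align*}
When $V\pnest U$ or $V\trans U$, put $\rho^V_U=\pi_U(P_V)$.
\end{defn}

\begin{lem}[Nested sheets]\label{lem:sheets}
If $U\nest V$, then every sheet of $V$ contains a sheet of $U$.
\end{lem}

\begin{proof}
Take $k\in P_U\cap P_V$. A sheet of $V$ has the form $klG_{\Lambda_V}$ with $l\in G_{\lk\Lambda_V}\subseteq G_{\lk\Lambda_U}$. It contains $klG_{\Lambda_U}$, which is a sheet of $U$.
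\end{proof}

\begin{prop}\label{prop:proto}
These data form a $2$--proto-hierarchy structure on $(G,\dist)$.
\end{prop}

\begin{proof}
Each $\pi_U$ is onto the vertices of $C(U)$, and is $1$--Lipschitz by Proposition \ref{prop:three}(\ref{p:lip}).

Nesting is reflexive, and every domain is nested in $(\Gamma,G)$. It is antisymmetric because intersecting cosets of one subgroup are equal. Orthogonality is symmetric, and excludes comparability because $\Lambda\cap\lk\Lambda=\emptyset$. Now suppose $U\nest V$, and either $V\nest W$ or $V\perp W$. In both cases $\Lambda_V\subseteq\st\Lambda_W$, so the sheet of $V$ through a point of $P_V\cap P_W$ lies in $P_W$. By Lemma \ref{lem:sheets}, $P_U$ meets $P_W$. Hence $U\nest W$ or $U\perp W$, respectively.

Finally, suppose $x,y\in P_V$ and $\dist_U(x,y)>2$. By Proposition \ref{prop:three}(\ref{p:big}), $P_U$ meets $P_V$ and $\Lambda_U\subseteq\Lambda_V\cup\lk\Lambda_V$. If $\Lambda_U$ met both $\Lambda_V$ and $\lk\Lambda_V$, then every element of $G_{\Lambda_U}$ would be a product of two elements of $T_{\Lambda_U}$, contrary to $\dist_U(x,y)>2$. So $U\nest V$ or $U\perp V$. Thus $\rho^V_U$ has diameter at most $2$ whenever it is defined.
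\end{proof}

\section{Graph products are relative HHGs}\label{sec:axioms}

We now check the eight axioms of Definition \ref{def:hhs}, and then equivariance.

\subsection{Hyperbolicity}

The $\nest$--minimal domains are those with $|\Lambda_U|=1$, and their spaces are the Cayley graphs of the vertex groups. For the other domains, Proposition \ref{prop:three}(\ref{p:edge}) makes each point of a syllable geodesic a bottleneck.

\begin{lem}[Hyperbolicity]\label{lem:hyp}
If $|\Lambda_U|\geq2$, then every geodesic $\gamma$ in $C(U)$ lies within $8$ of every path $\beta$ with the same endpoints. In particular, geodesic triangles in $C(U)$ are $8$--slim.
\end{lem}

\begin{proof}
Identify the vertices of $C(U)$ with a sheet $B$, and suppose first that the endpoints $x,y$ of $\gamma$ are vertices. Let $s_1\cdots s_m$ be a reduced word for $x^{-1}y$. The points $z_j=xs_1\cdots s_j$, for $0\leq j\leq m$, form an edge path in $C(U)$ from $x$ to $y$.

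We claim that every edge path from $x$ to $y$ has a vertex within $2$ of $z_j$. This is clear for $j=m$. For $j<m$, let $v$ be the type of $s_{j+1}$ and put $A=z_jG_v\subseteq B$. Then $z_j^{-1}y$ starts with $v$, while $z_j^{-1}x$ does not, since $s_1\cdots s_{j+1}$ is reduced. So $\gate_A(x)=z_j\neq\gate_A(y)$. The claim follows by applying Proposition \ref{prop:three}(\ref{p:edge}) to the first edge of the path along which $\gate_A$ changes.

A vertex $c$ of $\gamma$ divides it into subpaths $\gamma_-\ni x$ and $\gamma_+\ni y$. By the claim, each $z_j$ is within $2$ of one of them. Take the last $z_j$ that is within $2$ of $\gamma_-$. Then $z_{j+1}$, or $z_j$ itself if $j=m$, is within $2$ of $\gamma_+$. This gives vertices $c_\pm\in\gamma_\pm$ at distance at most $5$ from each other, each within $2$ of $\{z_0,\dots,z_m\}$. As $\gamma$ is a geodesic, the vertex $c$ is within $2$ of $c_-$ or $c_+$, and so within $4$ of some $z_i$. The image of $\beta$ contains an edge path from $x$ to $y$, so the claim puts $c$ within $6$ of $\beta$.

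For general endpoints we may assume that $\gamma$ contains a vertex, as otherwise it has length less than $1$. Extend $\beta$ along $\gamma$ to the first and last vertices of $\gamma$, adding less than $1$ at each end. Every point of $\gamma$ is within $1$ of a vertex of $\gamma$, hence within $1+6+1$ of $\beta$.
\end{proof}

\begin{remark}
By Manning's criterion \cite{Manning}, a geodesic space is a quasi-tree if any two points have a midpoint uniformly close to all paths joining them. So Lemma \ref{lem:hyp} also recovers the fact that these graphs are quasi-trees \cite[Theorem 4.4]{BR}. The longer argument in \cite{BR} gives the smaller slimness constant $7/2$, and it is noted there that hyperbolicity also follows from work of Genevois \cite{GenAut}.
\end{remark}

\subsection{Finite complexity and containers}

\begin{lem}[Finite complexity and containers]\label{lem:cont}
Every $\nest$--chain has at most $n$ elements, and the container axiom holds.
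\end{lem}

\begin{proof}
If $U\pnest V$, then $\emptyset\neq\Lambda_U\subsetneq\Lambda_V$. This bounds the length of chains.

Let $U\nest W$, fix $k\in P_U\cap P_W$, and put $\Omega=\Lambda_W\cap\lk\Lambda_U$. Suppose $V\nest W$ and $V\perp U$. Then $\Lambda_V\subseteq\Omega\subsetneq\Lambda_W$, so $Q=[k\Omega]$ is a domain, independent of $V$, with $Q\pnest W$. By Lemma \ref{lem:props}(\ref{g:helly}) there is $k'\in P_U\cap P_V\cap P_W$, and
\[\supp(k^{-1}k')\subseteq\st\Lambda_U\cap\st\Lambda_W\subseteq\Omega\cup\Lambda_U\cup\lk\Lambda_W\subseteq\st\Omega.\]
Hence $k'\in P_V\cap P_Q$, and so $V\nest Q$.
\end{proof}

\subsection{Uniqueness}

For fixed $x$ and $y$, the integers $\dist_U(x,y)$ are at most $\dist(x,y)$, so they attain a maximum.

\begin{lem}[Uniqueness]\label{lem:uniq}
If $x,y\in G$ and $r=\max_U\dist_U(x,y)$, then $\dist(x,y)\leq r^n$.
\end{lem}

\begin{proof}
We show by induction on $|\Lambda|\geq1$ that $\dist(\gate_B(x),\gate_B(y))\leq r^{|\Lambda|}$ for every coset $B=gG_\Lambda$. The case $B=G$ is the lemma. Put $x'=\gate_B(x)$ and $y'=\gate_B(y)$. If $|\Lambda|=1$, then $\dist(x',y')=\dist_{[g\Lambda]}(x,y)\leq r$.

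If $|\Lambda|\geq2$, write $(x')^{-1}y'=g_1\cdots g_m$ with $m\leq r$, $g_i\in G_{\Omega_i}$, and $\emptyset\neq\Omega_i\subsetneq\Lambda$. Concatenate reduced words for the $g_i$, and merge until the result is reduced. Merging only deletes syllables or alters them in place, so the $i$th block still represents an element of $G_{\Omega_i}$. We may therefore assume that the sequence $x_i=x'g_1\cdots g_i$, for $0\leq i\leq m$, is aligned.

Let $a_i$ and $b_i$ be the gates of $x'$ and $y'$ on $x_{i-1}G_{\Omega_i}\subseteq B$. They are also the gates of $x$ and $y$, by Lemma \ref{lem:props}(\ref{g:nest}). This coset contains $x_{i-1}$ and $x_i$, so by Lemma \ref{lem:gate} the sequence
\[x',\ a_i,\ x_{i-1},\ x_i,\ b_i,\ y'\]
is aligned. Applying \eqref{eq:aligned} to the middle four points and then the induction hypothesis gives $\dist(x_{i-1},x_i)\leq\dist(a_i,b_i)\leq r^{|\Lambda|-1}$. Summing over $i$ completes the induction.
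\end{proof}

\subsection{Bounded geodesic image and large links}

\begin{lem}[Bounded geodesic image and large links]\label{lem:bgi}
Let $x,y\in G$, and let $\gamma$ be a geodesic of length $m$ in $C(W)$ from $\pi_W(x)$ to $\pi_W(y)$, where $|\Lambda_W|\geq2$. There are $V_1,\dots,V_m\pnest W$ such that the following hold for every $V\pnest W$.
\begin{enumerate}
\item If $\dist_V(x,y)>0$, then $\gamma$ comes within $2$ of $\rho^V_W$.
\item If $\dist_V(x,y)>6$, then $V\nest V_i$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $\gamma$ as a sequence $x_0,\dots,x_m$ in a sheet $B$ of $W$, so that $x_0=\gate_B(x)$ and $x_m=\gate_B(y)$. Put $\Omega_i=\supp(x_{i-1}^{-1}x_i)$ and $V_i=[x_{i-1}\Omega_i]$. Then $V_i\pnest W$.

Let $V\pnest W$, and choose a sheet $A\subseteq B$ of $V$ by Lemma \ref{lem:sheets}. By Lemma \ref{lem:props}(\ref{g:nest}),
\[\dist_V(x,y)=\dist_V(x_0,x_m)\leq\sum_{i=1}^m\dist_V(x_{i-1},x_i).\]
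If the $i$th term is non-zero, then $x_{i-1}$ is within $2$ of $\pi_W(A)\subseteq\rho^V_W$ by Proposition \ref{prop:three}(\ref{p:edge}). This proves (1).

By \eqref{eq:small}, $\pi_W(A)$ has diameter at most $1$, so any two such vertices $x_{i-1}$ are at most $5$ apart. Since $\gamma$ is a geodesic, at most six terms are non-zero. If $\dist_V(x,y)>6$, it follows that $\dist_V(x_{i-1},x_i)\geq2$ for some $i$. By Proposition \ref{prop:three}(\ref{p:big}), $\Lambda_V\subseteq\Omega_i$ and $P_V$ meets $P_{V_i}$. That is, $V\nest V_i$.
\end{proof}

\subsection{Partial realisation}

\begin{lem}[Partial realisation]\label{lem:real}
Let $V_1,\dots,V_m$ be pairwise orthogonal, and let $p_i$ be a vertex of $C(V_i)$. There is $z\in\bigcap_iP_{V_i}$ with $\pi_{V_i}(z)=p_i$ for all $i$. In particular, $\pi_Q(z)\in\rho^{V_i}_Q$ whenever this set is defined.
\end{lem}

\begin{proof}
Write $\Lambda_i=\Lambda_{V_i}$. By Lemma \ref{lem:props}(\ref{g:helly}) there is $k\in\bigcap_iP_{V_i}$, and then $p_i=k\lambda_iG_{\lk\Lambda_i}$ for some $\lambda_i\in G_{\Lambda_i}$. Put $z=k\lambda_1\cdots\lambda_m$. Since $\lambda_j\in G_{\lk\Lambda_i}$ for $j\neq i$, we have $z\in P_{V_i}$ and $\pi_{V_i}(z)=zG_{\lk\Lambda_i}=p_i$.
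\end{proof}

\subsection{Consistency}

\begin{lem}[Consistency]\label{lem:cons}
If $U\trans V$ and $x\in G$, then $\dist_U(x,\rho^V_U)\leq1$ or $\pi_V(x)\in\rho^U_V$. If $U\nest V$, then $\rho^U_W$ and $\rho^V_W$ intersect whenever both are defined.
\end{lem}

\begin{proof}
Let $y$ be the gate of $x$ on a sheet of $V$, so that $\pi_U(y)\in\rho^V_U$. If $\dist_U(x,y)\leq1$, the first alternative holds. Otherwise, Proposition \ref{prop:three}(\ref{p:big}) gives $z\in P_U$ with $x,z,y$ aligned, and Lemma \ref{lem:props}(\ref{g:const}) gives $\pi_V(x)=\pi_V(z)\in\rho^U_V$. For the second statement, both sets contain $\pi_W(P_U\cap P_V)$.
\end{proof}

\subsection{The group action and the main theorem}

\begin{thm}\label{thm:main}
Let $G$ be a graph product over a graph with $n$ vertices, and let $S_v$ be any generating sets of the vertex groups. Then $\Dom$ is an equivariant relative $E$--HHS structure on $(G,\dist)$, with $E=\max\{8,n\}$ and $\theta(r)=r^n$. The spaces of the $\nest$--minimal domains are the Cayley graphs of the pairs $(G_v,S_v)$.
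\end{thm}

\begin{proof}
Proposition \ref{prop:proto} gives the proto-hierarchy structure. Lemmas \ref{lem:hyp}, \ref{lem:cont}, \ref{lem:uniq}, \ref{lem:bgi}, \ref{lem:real}, and \ref{lem:cons} give the axioms of Definition \ref{def:hhs}. Here bounded geodesic image and large links are vacuous for $\nest$--minimal $W$, and in partial realisation we first move each $p_i$ by at most $1/2$ to a vertex.

Let $G$ act on $\Dom$ by $gU=(\Lambda_U,gP_U)$. This preserves the relations and has one orbit for each non-empty $\Lambda\subseteq\Gamma$. Left multiplication of cosets defines graph isomorphisms $g_U\colon C(U)\to C(gU)$ with $(gh)_U=g_{hU}\circ h_U$. Since $\dsyl$ is left-invariant, $g\,\gate_A(x)=\gate_{gA}(gx)$ for every coset $A$. Hence $g_U(\pi_U(x))=\pi_{gU}(gx)$, and so $g_U(\rho^V_U)=\pi_{gU}(gP_V)=\rho^{gV}_{gU}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Theorem \ref{thm:main} with every $S_v$ finite.
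\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Apply Theorem \ref{thm:main} with $S_v=G_v$. Then $\dist=\dsyl$, and the spaces of the $\nest$--minimal domains are complete graphs, which are $E$--hyperbolic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHMS}
J.~Behrstock, M.~F. Hagen, A.~Martin, and A.~Sisto, A combinatorial take on hierarchical hyperbolicity and applications to quotients of mapping class groups. \emph{J. Topol.} \textbf{17} (2024).

\bibitem{BHS1}
J.~Behrstock, M.~F. Hagen, and A.~Sisto, Hierarchically hyperbolic spaces, I: Curve complexes for cubical groups. \emph{Geom. Topol.} \textbf{21} (2017), 1731--1804.

\bibitem{BHS2}
J.~Behrstock, M.~F. Hagen, and A.~Sisto, Hierarchically hyperbolic spaces II: Combination theorems and the distance formula. \emph{Pacific J. Math.} \textbf{299} (2019), 257--338.

\bibitem{BerRob}
F.~Berlai and B.~Robbio, A refined combination theorem for hierarchically hyperbolic groups. \emph{Groups Geom. Dyn.} \textbf{14} (2020), 1127--1203.

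\bibitem{BR}
D.~Berlyne and J.~Russell, Hierarchical hyperbolicity of graph products. \emph{Groups Geom. Dyn.} \textbf{16} (2022), 523--580. arXiv:2006.03085.

\bibitem{CCT}
C.~H. Cashen, M.~Chu, and J.~Tao, Hierarchical hyperbolicity of Coxeter groups. Preprint, 2026. arXiv:2611.17426.

\bibitem{GenThesis}
A.~Genevois, \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}. Ph.D. thesis, Universit\'e Aix-Marseille, 2017. arXiv:1712.01618.

\bibitem{GenAut}
A.~Genevois, Automorphisms of graph products of groups and acylindrical hyperbolicity. arXiv:1807.00622.

\bibitem{GM}
A.~Genevois and A.~Martin, Automorphisms of graph products of groups from a geometric perspective. \emph{Proc. London Math. Soc.} \textbf{119} (2019), 1745--1779.

\bibitem{Green}
E.~R. Green, \emph{Graph products of groups}. Ph.D. thesis, University of Leeds, 1990.

\bibitem{Hagen}
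M.~F. Hagen, Weak hyperbolicity of cube complexes and quasi-arboreal groups. \emph{J. Topol.} \textbf{7} (2014), 385--418.

\bibitem{Manning}
J.~F. Manning, Geometry of pseudocharacters. \emph{Geom. Topol.} \textbf{9} (2005), 1147--1185.

\bibitem{MM}
H.~A. Masur and Y.~N. Minsky, Geometry of the complex of curves. II. Hierarchical structure. \emph{Geom. Funct. Anal.} \textbf{10} (2000), 902--974.

\bibitem{Park}
J.~Park, Factor system for graphs and combinatorial HHS. arXiv:2409.08663.

\bibitem{Val}
M.~Valiunas, Acylindrical hyperbolicity of groups acting on quasi-median graphs and equations in graph products. \emph{Groups Geom. Dyn.} \textbf{15} (2021), 143--195.

\end{thebibliography}

\end{document}
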